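\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MinVol}{MinVol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title{Entropy, self-duality, and Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kotschick's entropy version of the Hitchin--Thorpe inequality,
including both directions of the characterization of equality. The rigidity theorem of
Ledrappier and Wang is replaced by an estimate along a single geodesic, and the required case of
the Besson--Courtois--Gallot inequality is proved directly. We also explain how surgery replaces
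gauge-theoretic gluing in the proof that vanishing of the minimal volume depends on the smooth
structure.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Gromov~\cite{gromov} it has been known that the large-scale geometry of the
universal covering can prevent a four-manifold from carrying an Einstein metric.
Kotschick~\cite{K} found a sharp form of this principle: the Euler characteristic, signature and
volume entropy of a closed oriented Einstein four-manifold $X$ are related by
$$
\chi(X)\ge\frac{3}{2}|\sigma(X)|+\frac{1}{108\pi^2}\lambda(X)^{4} \ ,
$$
and equality singles out the flat, the locally Calabi--Yau and the real hyperbolic manifolds.
The inequality itself follows quickly from the Gauss--Bonnet formula and volume comparison. The
difficulty lies in the case of equality, for which~\cite{K} appeals to two substantial theorems.
The rigidity theorem of Ledrappier and Wang~\cite{LW} shows that an extremal metric of negative
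scalar curvature is hyperbolic, and the minimal entropy theorem of Besson, Courtois and
Gallot~\cite{BCG} shows that hyperbolic metrics are extremal.

Here we give a proof that assumes neither theorem. Our main observation is that an extremal metric
not only has maximal entropy, but is also half conformally flat. For such a metric the Weyl tensor
at a point affects all geodesics through that point with the same strength. If it is non-zero,
then the volume element loses a definite fraction, compared with hyperbolic space, along every
geodesic passing nearby, and so the entropy is not maximal. No Busemann functions, elliptic
regularity or splitting theorems are involved.

In Section~\ref{s:entropy} we carry out this argument. We also prove the lower bound for the
entropy of a hyperbolic four-manifold, by a short version of the barycenter method of~\cite{BCG}.
The tools for that section are the Riccati equation, Bishop's comparison theorem, the implicit
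function theorem and the classical inequalities between means. In Section~\ref{s:Einstein} we
deduce Kotschick's theorem and compare the proof with the earlier ones.

Section~\ref{s:minvol} is independent of the rest. It concerns the other theorem of~\cite{K},
according to which there are homeomorphic four-manifolds of which only one has zero minimal volume.
As in~\cite{K}, we take simply connected symplectic examples from the literature. We then pass to
manifolds with free fundamental group by known surgery arguments, so that no Seiberg--Witten theory
is needed on connected sums.

\section{Upper and lower bounds for the entropy}\label{s:entropy}

Throughout, $X$ is a closed connected oriented four-manifold, and $\Gamma=\pi_1(X)$ acts on the
universal covering $\tilde X$ by deck transformations. We regard the Weyl tensor $W=W_++W_-$ as an
endomorphism of $\Lambda^2=\Lambda^+\oplus\Lambda^-$. Norms of endomorphisms are Hilbert--Schmidt
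norms.

\subsection{Volume entropy}
A metric $g$ on $X$ lifts to $\tilde X$, where it defines a distance $d$ and balls $B(p,R)$. The
volume entropies of $g$ and of $X$ are
$$
\lambda(X,g)=\lim_{R\to\infty}\frac{1}{R}\log\Vol B(p,R) \ , \qquad
\lambda(X)=\inf_g\ \lambda(X,g)\Vol(X,g)^{1/4} \ .
$$
The limit exists and does not depend on $p$, see~\cite{M}. By Bishop's theorem, $\lambda(X,g)=0$
if $\Ric\geq 0$, and $\lambda(X,g)\leq 3$ if $\Ric\geq -3g$. For this theorem and for the Riccati
equation we refer to~\cite{P}.

\subsection{Self-dual Einstein metrics}
The following takes the place of the Ledrappier--Wang theorem.

\begin{prop}\label{p:upper}
Suppose that $\Ric=-3g$ and $W_-=0$. If $W_+$ is not identically zero, then $\lambda(X,g)<3$.
\end{prop}

\begin{proof}
We work on $\tilde X$. For a unit vector $v$ the Jacobi operator $R(\cdot,v)v$ on $v^\perp$ equals
$-I+E_v$, where $\langle E_vw,w'\rangle=\langle W(v\wedge w),v\wedge w'\rangle$. As $W_-=0$, the
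isometry $w\mapsto\sqrt2\,(v\wedge w)^+$ from $v^\perp$ to $\Lambda^+$ identifies $E_v$ with
$\frac12W_+$. Hence $\tr E_v=0$ and $|E_v|=\frac12|W_+|$, \emph{whatever the direction $v$}. Along
a unit speed geodesic we write $E(t)$ for this operator, expressed in a parallel orthonormal frame.

Fix $p$ with $W_+(p)\neq0$. By continuity, and compactness of the unit sphere at $p$, there are
$c,\tau>0$ such that along every unit speed geodesic starting in $B(p,\tau)$ we have
\begin{equation}\label{e:E}
|E(0)|\geq 2c \quad\text{and}\quad |E(t)-E(0)|\leq c \quad\text{for } 0\leq t\leq\tau \ .
\end{equation}
The same is then true for geodesics starting in $U=\bigcup_{\gamma\in\Gamma}B(\gamma p,\tau)$. We
take $\tau$ so small that these balls are disjoint.

Write the volume element in polar coordinates about $p$ as $j_v(r)\sinh^3r\,dr\,dv$, with
$v\in S^3\subset T_p\tilde X$, and with $j_v(r)=0$ from the cut point onwards. By Bishop's theorem
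$j_v$ is non-increasing and at most $1$. We claim that there is a $\delta>0$ such that
\begin{equation}\label{e:loss}
j_v(r+\tau)\leq(1-\delta)\,j_v(r)\qquad\text{whenever } r\geq1 \text{ and } \exp_p(rv)\in U \ .
\end{equation}

We may assume that $r+\tau$ is less than the cut distance. Write the shape operator of the distance
sphere at $\exp_p(tv)$ as $S(t)=\coth t\cdot I+A(t)$, and put $a=-\tr A=-(\log j_v)'\geq0$. Since $A$
is symmetric, the Riccati equation $S'+S^2=I-E$ and its trace read
$$
A'+2\coth t\cdot A+A^2=-E \ , \qquad a'+2\coth t\cdot a=|A|^2 \ .
$$
Multiply both equations by $\varphi(t)=\sin^2(\pi(t-r)/\tau)$ and integrate by parts over
$[r,r+\tau]$. The function $\psi=2\varphi\coth t-\varphi'$ satisfies $|\psi|\leq C\sqrt\varphi$
with $C=2\coth1+2\pi/\tau$. Setting $Q=\int\varphi|A|^2$, and using~\eqref{e:E} and the
Cauchy--Schwarz inequality, we obtain
$$
\frac{c\tau}{2}\leq\Big|\int\varphi E\,\Big|=\Big|\int(\psi A+\varphi A^2)\Big|
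\leq C\sqrt{\tau Q}+Q \ , \qquad
Q=\int\psi a\leq C\log\frac{j_v(r)}{j_v(r+\tau)} \ .
$$
The first estimate bounds $Q$ from below by a positive constant depending only on $c$ and $\tau$.
The second one then gives~\eqref{e:loss}.

We now integrate~\eqref{e:loss}. The integral over $r$ telescopes, so that
$$
\delta\int_{U\setminus B(p,1)}\frac{\dvol}{\sinh^3r}
\leq\int_{S^3}\int_1^\infty\big(j_v(r)-j_v(r+\tau)\big)\,dr\,dv\leq\tau\Vol(S^3) \ .
$$
As $U$ is a disjoint union of isometric balls about the points $\gamma p$, it follows that
$\sum_\gamma e^{-3d(p,\gamma p)}$ is finite. By dominated convergence, the number $N(R)$ of
elements $\gamma$ with $d(p,\gamma p)\leq R$ is therefore $o(e^{3R})$.

The rest is the usual submultiplicativity of growth. Let $D$ be the diameter of $X$, and choose
$R>0$ with $N(R+2D)<e^{3R}$. For a point of $B(p,mR)$, divide a minimal geodesic from $p$ to it
into $m$ equal parts, and replace the endpoints of the parts by nearest points of $\Gamma p$.
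Consecutive orbit points obtained in this way are at most $R+2D$ apart. Thus $B(p,mR)$ is covered
by at most $N(R+2D)^m$ translates of the closed ball of radius $D$ about $p$. Letting $m\to\infty$
gives $\lambda(X,g)\leq\frac1R\log N(R+2D)<3$.
\end{proof}

\subsection{Hyperbolic manifolds}
The next result is due to Besson, Courtois and Gallot~\cite{BCG,BCG2}, and so is the barycenter
method by which we prove it.

\begin{prop}\label{p:lower}
If $X$ has a metric $g_0$ of constant curvature $-1$, then $\lambda(X)^4\geq81\Vol(X,g_0)$.
\end{prop}

\begin{proof}
Let $\rho$ be the hyperbolic distance on $\tilde X$, and set $f_y=\log\cosh\rho(y,\cdot)$. In the
hyperboloid model $\cosh\rho(y,\cdot)$ is the restriction of a linear function, so it is smooth and
its Hessian is $\cosh\rho(y,\cdot)\,g_0$. Therefore, with respect to $g_0$,
\begin{equation}\label{e:hess}
|df_y|=\tanh\rho(y,\cdot)<1 \ , \qquad \Hess f_y=g_0-df_y\otimes df_y>0 \ .
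\end{equation}
Let $g$ be any metric on $X$, with distance $d$ and volume element $dy$ on $\tilde X$. For
$\beta>\lambda(X,g)$ put
$$
\Phi(x,z)=\int_{\tilde X}f_y(z)\,e^{-\beta d(x,y)}\,dy \ .
$$
This converges because $0\leq f_y(z)\leq\rho(y,z)\leq\mathrm{const}\cdot d(y,z)$. As a function of
$z$ it is proper, and has positive definite Hessian by~\eqref{e:hess}. So it has a unique critical
point $z=F(x)$.

The function $d(\cdot,y)$ is $1$-Lipschitz. For given $x$ and almost every $y$ it is smooth near $x$,
and its differential $\xi_y$ at $x$ has $g$-norm one. By dominated convergence $d_z\Phi$ is $C^1$ in
$(x,z)$, and so $F$ is $C^1$ by the implicit function theorem. Moreover, $F$ is $\Gamma$-equivariant,
and is equivariantly homotopic to the identity along hyperbolic geodesics. It thus induces a map
$(X,g)\to(X,g_0)$ of degree one. We shall show that
\begin{equation}\label{e:jac}
|\Jac F|\leq\beta^4/81 \ .
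\end{equation}
Integration then gives $81\Vol(X,g_0)\leq\beta^4\Vol(X,g)$, and the proposition follows by letting
$\beta$ decrease to $\lambda(X,g)$.

Fix a point $x$ at which $dF$ is invertible, and let $\mu$ be the probability measure proportional to
$e^{-\beta d(x,y)}dy$. Choose a $g_0$-orthonormal basis $e_1,\dots,e_4$ at $F(x)$ which diagonalizes
$\int df_y\otimes df_y\,d\mu$. The eigenvalues $h_i\geq0$ have sum less than one. Differentiating
$d_z\Phi(x,F(x))=0$ in a direction $u$, we find from~\eqref{e:hess} that
$$
(1-h_i)\,g_0(dF(u),e_i)=\beta\int df_y(e_i)\,\xi_y(u)\,d\mu \ .
$$
The Gram--Schmidt process applied to the $dF^{-1}(e_i)$ gives a $g$-orthonormal basis
$u_1,\dots,u_4$ for which the matrix of $dF$ is triangular. The numbers $k_i=\int\xi_y(u_i)^2d\mu$
add up to one, so their product is at most $4^{-4}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
|\Jac F(x)|=\prod_i|g_0(dF(u_i),e_i)|\leq\beta^4\prod_i\frac{\sqrt{h_ik_i}}{1-h_i}
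\leq\frac{\beta^4}{16}\cdot\frac{\sqrt{h_1h_2h_3h_4}}{\prod_i(1-h_i)} \ .
\end{equation}
Write the $l$-th elementary symmetric function of the $h_i$ as $\binom4l M_l^l$ with $M_l\geq0$.
Maclaurin's inequalities give $\frac14\geq M_1\geq M_2\geq M_3\geq M_4$. On $[0,\frac14]$ the function
$6t^2-4t^3$ increases and $6-4t+t^2$ decreases, whence
\begin{align*}
\prod_i(1-h_i)&=1-4M_1+6M_2^2-4M_3^3+M_4^4\ \geq\ 6M_2^2-4M_2^3+M_4^4\\
&\geq M_4^2\,(6-4M_4+M_4^2)\ \geq\ \frac{81}{16}\sqrt{h_1h_2h_3h_4} \ .
\end{align*}
Together with~\eqref{e:CS} this proves~\eqref{e:jac}.
\end{proof}

\section{Einstein four-manifolds}\label{s:Einstein}

We call a metric locally Calabi--Yau if its lift to the universal covering is Ricci-flat and
K\"ahler, for either orientation. The following is Theorem~1 of~\cite{K}.

\begin{thm}[Kotschick]\label{t:main}
If a closed oriented $4$-manifold $X$ carries an Einstein metric, then
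\begin{equation}\label{e:main}
\chi(X)\ge\frac{3}{2}|\sigma(X)|+\frac{1}{108\pi^2}\lambda(X)^{4} \ .
\end{equation}
The two sides agree precisely when each Einstein metric on $X$ is of one of three types: flat,
locally Calabi--Yau but not flat, or of constant negative sectional curvature.
\end{thm}

\begin{rem}
The proof shows that a single metric of one of these types suffices for equality.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Orient $X$ so that $\sigma(X)\geq0$. Let $g$ be any Einstein metric, scaled so that
$\Ric=3\kappa g$ with $\kappa\in\{1,0,-1\}$. Its curvature operator is $\kappa I+W_++W_-$, and the
Gauss--Bonnet and signature formulas~\cite{besse} are
$$
8\pi^2\chi(X)=\int_X\big(6\kappa^2+|W_+|^2+|W_-|^2\big)\,\dvol \ , \qquad
12\pi^2\sigma(X)=\int_X\big(|W_+|^2-|W_-|^2\big)\,\dvol \ .
$$
Combining them with Bishop's bound for the entropy, we get
\begin{equation}\label{e:chain}
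\begin{split}
108\pi^2\Big(\chi(X)-\frac32\sigma(X)\Big)&=81\kappa^2\Vol(X,g)+27\int_X|W_-|^2\,\dvol\\
&\geq\lambda(X,g)^4\Vol(X,g)\ \geq\ \lambda(X)^4 \ ,
\end{split}
\end{equation}
which is~\eqref{e:main}.

Suppose that equality holds. Then $W_-=0$ and $\lambda(X,g)=3|\kappa|$. This excludes $\kappa=1$,
for which the entropy vanishes. If $\kappa=-1$, then $W_+=0$ by Proposition~\ref{p:upper}, and so $g$
has constant curvature $-1$. If $\kappa=0$, then the curvature operator is $W_+$, and the bundle
$\Lambda^-$ is flat. On $\tilde X$ it has a parallel section of length $\sqrt2$, which is a K\"ahler
form. So $g$ is locally Calabi--Yau, and possibly flat.

Conversely, suppose that $g$ is of one of the three types. A Ricci-flat K\"ahler surface has $W_+=0$
for the complex orientation. So in the first two cases one of $W_\pm$ vanishes identically, and
$\sigma(X)\geq0$ forces $W_-=0$. As $\kappa=0$, all terms in~\eqref{e:chain} are zero. In the third
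case $\kappa=-1$ and $W=0$. The left-hand side of~\eqref{e:chain} is then $81\Vol(X,g)$, which is at
most $\lambda(X)^4$ by Proposition~\ref{p:lower}. Thus equality holds in all three cases.
\end{proof}

We close this section with an account of the sources of the argument. Theorem~\ref{t:main} unifies
the Hitchin--Thorpe inequality~\cite{HT} with the obstructions of~\cite{gromov,GHT,S}. The
chain~\eqref{e:chain} is Kotschick's, and the discussion of the Ricci-flat case goes back to
Hitchin. The Cheeger--Gromoll splitting theorem, used for that case in~\cite{K}, is not needed, since
Bishop's theorem already gives polynomial volume growth.

Ledrappier and Wang~\cite{LW} proved that a closed $n$-manifold with $\Ric\geq-(n-1)g$ and entropy
$n-1$ is hyperbolic, using an integral formula on the Busemann compactification. The shortest proof we
know is that of Liu~\cite{L}. By an averaging and covering argument and two passages to the limit he
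constructs a Busemann function satisfying $\Delta u=n-1$ weakly, and he then invokes a splitting
result of Li and Wang~\cite{LiW}. Proposition~\ref{p:upper} is less general than these results, but it
is all that Theorem~\ref{t:main} requires, and the equation $W_-=0$ lets us omit both the limit
function and the splitting. Like Liu, we start from the defect in Bishop's inequality. The algebraic
fact at the beginning of our proof is the well-known pointwise Osserman property of self-dual Einstein
metrics~\cite{GSV}. That Weyl curvature slows volume growth through the Riccati equation was used by
Brown and Freedman~\cite{BF} for homogeneous spaces of non-positive curvature.

In Proposition~\ref{p:lower} the strategy and the estimate~\eqref{e:CS} are those of~\cite{BCG,BCG2}.
Barycenters of measures in the interior, rather than at infinity, were used by Sambusetti~\cite{S2},
and smoothings of the distance of the form $\frac1c\log\cosh(c\rho)$ appear in work of
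Song~\cite{So}. For $c=1$ one has the exact identity~\eqref{e:hess}, and in dimension four
Maclaurin's inequalities replace the determinant lemma proved in an appendix to~\cite{BCG}.

\section{Minimal volumes and surgery}\label{s:minvol}

The minimal volume $\MinVol(X)$ is the infimum of the volumes of metrics with sectional curvature
$|K|\leq1$. Let $H_m$ be the connected sum of $m$ copies of $S^1\times S^3$. We now prove Theorem~2
of~\cite{K}, where it is stated for sufficiently large odd $k$.

\begin{thm}[Kotschick]\label{t:minvol}
The manifolds $X_k=k(S^2\times S^2)\#H_{k+1}$ satisfy $\MinVol(X_k)=0$ for all $k\geq0$. For odd
$k\geq13$ the homeomorphism type of $X_k$ contains infinitely many diffeomorphism types with positive
minimal volume.
\end{thm}

We shall use three results from the literature. Here $s$ is the scalar curvature, and
$s^-=\max(-s,0)$.
\begin{enumerate}
\item[(A)] For odd $k\geq13$ there are infinitely many pairwise non-diffeomorphic closed symplectic
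manifolds homeomorphic to $k(S^2\times S^2)$. This range is due to Baykur and Hamada~\cite{BH}; the
first examples, for large $k$, are Park's~\cite{Pa}.
\item[(B)] Every metric on a closed symplectic four-manifold $Z$ with $b_2^+>1$ satisfies
$\int_Z(s^-)^2\geq32\pi^2c_1^2(Z)$. This is the standard estimate, cf.~\cite{LeB}. By
Taubes~\cite{T}, the Seiberg--Witten equations for the canonical $\mathrm{Spin}^c$ structure have a
solution $(A,\Psi)$. The Weitzenb\"ock formula gives $\int|\Psi|^4\leq\int s^-|\Psi|^2$, and so
$\int(s^-)^2\geq\int|\Psi|^4=8\int|F_A^+|^2\geq32\pi^2c_1^2(Z)$.
\item[(C)] If $s>0$ along a framed link of circles in a Riemannian four-manifold, then the result of
surgery on the link has a metric which is the given one outside small tubular neighborhoods, and has
$s>0$ everywhere else. This is the local construction by which Gromov and Lawson prove Theorem~A
of~\cite{GL}.
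\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:minvol}]
For the first statement we follow~\cite{K}. It is enough to find a free circle action, because
shrinking an invariant metric along the orbits sends the volume to zero with bounded
curvature~\cite{gromov}. On $X_0=S^1\times S^3$ we rotate the first factor. For $k\geq1$ take $k$
copies of $S^2\times S^2$, and rotate all the factors at unit speed. The action is free apart from
four fixed points in each copy, two with oriented weights $(1,1)$ and two with weights $(1,-1)$. Join
the first two in each copy to the last two in the cyclically next copy by equivariant connected sums.
Of these $2k$ tubes, $k-1$ produce $k(S^2\times S^2)$, and each of the others adds a summand
$S^1\times S^3$. No fixed points remain.

Now let $Z$ be as in (A). Then $Y=Z\#H_{k+1}$ is homeomorphic to $X_k$. Let $L\subset Y$ consist of one
circle $S^1\times\{q\}$ in each summand $S^1\times S^3$. Surgery on $L$ with the product framings gives
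$Z$. The same holds for all framings, since these are related by the diffeomorphisms
$(\theta,x)\mapsto(\theta,R_\theta x)$, where $R_\theta$ is a loop of rotations of $S^3$ fixing $q$,
equal to the identity on an interval over which the connected sums are made.

Let $g$ be a metric on $Y$ with $|K|\leq1$, so that $|s_g|\leq12$. Let $r$ be the distance from $L$,
let $\eta$ be a cutoff function supported in $(-1,1)$ and equal to $1$ near $0$, and put
$u=1-r^2\eta(r/\epsilon)$ for small $\epsilon>0$. With $\Delta=\operatorname{div}\operatorname{grad}$,
the scalar curvature of $u^2g$ is $u^{-3}(s_gu-6\Delta u)$. It is bounded independently of $\epsilon$,
it equals $s_g$ outside a set of volume $O(\epsilon^3)$, and on $L$ it equals $s_g+36>0$. We apply (C)
to $u^2g$, and then (B) to the resulting metric on $Z$. This gives
$$
32\pi^2c_1^2(Z)\leq144\Vol(Y,g)+O(\epsilon^3) \ .
$$
As $c_1^2(Z)=2\chi(Z)+3\sigma(Z)=4(k+1)$, we conclude that $\MinVol(Y)\geq\frac89\pi^2(k+1)$.

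It remains to see that $Y$ determines $Z$. Let $Y'=Z'\#H_{k+1}$ be another such manifold, with link
$L'$, and let $f\colon Y'\to Y$ be a diffeomorphism. The components of $L$ and of $f(L')$ represent the
conjugacy classes of two bases of the free group $\pi_1(Y)$. Permuting, reversing and sliding the tubes
of $H_{k+1}$ are diffeomorphisms of $Y$ which realize Nielsen's generators for the automorphism group of
$\pi_1(Y)$, cf.~\cite{LP}. So we may assume that $f(L')$ is homotopic to $L$. In dimension four it is
then isotopic to $L$ by general position. Surgery on the two links shows that $Z'$ is diffeomorphic to
$Z$. Hence (A) provides infinitely many diffeomorphism types of $Y$.
\end{proof}

\begin{rem}
The use of surgery to control the $L^2$-norm of the scalar curvature under sums with $S^1\times S^3$ is
due to Petean~\cite{Pe}, building on~\cite{PY}. For the cancellation of these summands by circle
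surgery see Proposition~4 of~\cite{circ}, where the case of one summand is credited to Kawauchi.
Together, these two arguments replace the gluing theorem for monopoles and the counting of monopole
classes used in~\cite{K}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BH}
R.~\.I.~Baykur and N.~Hamada, {\em Exotic $4$-manifolds with signature zero}, arXiv:2305.10908.

\bibitem{besse}
A.~L.~Besse, {\sl Einstein Manifolds}, Springer Verlag 1987.

\bibitem{BCG}
G.~Besson, G.~Courtois and S.~Gallot, {\em Entropies et rigidit\'es des espaces localement
sym\'etriques de courbure strictement n\'egative}, Geom.~Funct.~Anal.~{\bf 5} (1995), 731--799.

\bibitem{BCG2}
G.~Besson, G.~Courtois and S.~Gallot, {\em Minimal entropy and Mostow's rigidity theorems},
Ergodic Theory Dynam.~Systems {\bf 16} (1996), 623--649.

\bibitem{BF}
A.~R.~Brown and M.~H.~Freedman, {\em An improved long-time Bishop--Gromov theorem using shear},
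arXiv:2301.07812.

\bibitem{GSV}
P.~Gilkey, A.~Swann and L.~Vanhecke, {\em Isoparametric geodesic spheres and a conjecture of Osserman
concerning the Jacobi operator}, Quart.~J.~Math.~Oxford {\bf 46} (1995), 299--320.

\bibitem{gromov}
M.~Gromov, {\em Volume and bounded cohomology}, Publ.~Math.~I.H.E.S.~{\bf 56} (1982), 5--99.

\bibitem{GL}
M.~Gromov and H.~B.~Lawson, {\em The classification of simply connected manifolds of positive scalar
curvature}, Ann.~of Math.~{\bf 111} (1980), 423--434.

\bibitem{HT}
N.~J.~Hitchin, {\em Compact four-dimensional Einstein manifolds}, J.~Differential Geom.~{\bf 9} (1974),
435--441.

\bibitem{circ}
{\em Homotopy four-spheres, projective planes and circle surgery}, preprint, arXiv:2612.08655.

\bibitem{GHT}
D.~Kotschick, {\em On the Gromov--Hitchin--Thorpe inequality}, C.~R.~Acad.~Sci.~Paris {\bf 326} (1998),
727--731.

\bibitem{K}
D.~Kotschick, {\em Entropies, volumes, and Einstein metrics}, in {\sl Global Differential Geometry},
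Springer Proc.~Math.~{\bf 17} (2012), 39--54; arXiv:math/0410215.

\bibitem{LP}
F.~Laudenbach and V.~Po\'enaru, {\em A note on $4$-dimensional handlebodies},
Bull.~Soc.~Math.~France {\bf 100} (1972), 337--344.

\bibitem{LeB}
C.~LeBrun, {\em Four-manifolds without Einstein metrics}, Math.~Res.~Lett.~{\bf 3} (1996), 133--147.

\bibitem{LW}
F.~Ledrappier and X.~Wang, {\em An integral formula for the volume entropy with applications to
rigidity}, J.~Differential Geom.~{\bf 85} (2010), 461--477.

\bibitem{LiW}
P.~Li and J.~Wang, {\em Complete manifolds with positive spectrum, II}, J.~Differential Geom.~{\bf 62}
(2002), 143--162.

\bibitem{L}
G.~Liu, {\em A short proof to the rigidity of volume entropy}, Math.~Res.~Lett.~{\bf 18} (2011),
151--153; arXiv:1102.2019.

\bibitem{M}
A.~Manning, {\em Topological entropy for geodesic flows}, Ann.~of Math.~{\bf 110} (1979), 567--573.

\bibitem{Pa}
J.~Park, {\em The geography of spin symplectic $4$-manifolds}, Math.~Z.~{\bf 240} (2002), 405--421.

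\bibitem{Pe}
J.~Petean, {\em Computations of the Yamabe invariant}, Math.~Res.~Lett.~{\bf 5} (1998), 703--709.

\bibitem{PY}
J.~Petean and G.~Yun, {\em Surgery and the Yamabe invariant}, Geom.~Funct.~Anal.~{\bf 9} (1999),
1189--1199.

\bibitem{P}
P.~Petersen, {\sl Riemannian Geometry}, third edition, Springer Verlag 2016.

\bibitem{S}
A.~Sambusetti, {\em An obstruction to the existence of Einstein metrics on $4$-manifolds},
Math.~Ann.~{\bf 311} (1998), 533--547.

\bibitem{S2}
A.~Sambusetti, {\em Minimal entropy and simplicial volume}, Manuscripta Math.~{\bf 99} (1999), 541--560.

\bibitem{So}
A.~Song, {\em Spherical volume and spherical Plateau problem}, arXiv:2202.10636.

\bibitem{T}
C.~H.~Taubes, {\em The Seiberg--Witten invariants and symplectic forms}, Math.~Res.~Lett.~{\bf 1}
(1994), 809--822.

\end{thebibliography}

\end{document}
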